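\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\operatorname{Op}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Fourier multipliers and quantization of $\mathbb Z_2$-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a symplectic orbifold whose isotropy groups have order at most
two, and let $A$ be a Fedosov quantization of $X$. Halbout and Tang proved that
$A$ has a nontrivial deformation with one parameter for each codimension 2
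component of the singular locus. We give a short proof. We conjugate the
star-product by one explicit operator, which multiplies the positive Fourier
modes around the singular locus by rational functions of the number operator.
This operator has poles, but the conjugated product has none. The proof allows
any characteristic class, and the parameters may be complex numbers.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the deformations of a quantized orbifold that come from its
singularities. Let $(X,\omega)$ be an effective symplectic orbifold with
isotropy groups of order at most two, for example the quotient of a symplectic
manifold by a symplectic involution. Let $\star$ be a Fedosov star-product on
$X$, and put
\[
\K=\C((\hbar)),\qquad A=\big(C^\infty(X)((\hbar)),\star\big).
\]
We write $F$ for the codimension 2 part of the singular locus, and
$F_1,\dots,F_r$ for its components.\footnote{We do not assume $X$ compact,
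except in Corollary \ref{cor:universal}. If $F$ has infinitely many components,
group them in any way into finitely many nonempty sets $F_i$.}

\medskip

The computations of Dolgushev and Etingof \cite[Theorem 1]{DE} and of Pflaum,
Posthuma, Tang and Tseng \cite[Theorem VII]{PPTT} give
\begin{equation}\label{eq:HH}
HH^2(A)\cong H^2(X,\K)\oplus H^0(F,\K).
\end{equation}
The first summand comes from varying the characteristic class of $\star$.
According to a conjecture of Dolgushev and Etingof, every class in $HH^2(A)$ is
tangent to a formal deformation. Halbout and Tang
\cite[Theorem 4.2 and Remark 4.4]{HT} treated the second summand. For $X$
compact and $\star$ of characteristic class $\omega$, they built a nontrivial
deformation of $A$ with one formal parameter for each $F_i$. It is modelled
near $F$ on a spherical symplectic reflection algebra \cite{EG}.

\medskip

Their proof starts from a symbol calculus for the Dunkl operator. It then
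constructs a flat connection on a bundle of Dunkl-Weyl algebras over $F$,
compares three star-products on a punctured neighborhood of $F$ with the help of
Hochschild cohomology, and glues. Ramadoss and Tang \cite{RT} recast this
construction in terms of a presheaf. Other formulas for the product on the flat
model $\R^2/\Z_2$ are given in \cite{Ko,SSS}.

\medskip

Our purpose is to obtain the theorem without any of these steps. The circle acts
near $F$ by rotating the normal planes. This action is generated by a quantum
Hamiltonian $N=|z|^2+O(\hbar)$, where $z$ is a normal coordinate. We expand a
function in Fourier modes, $a=\sum_n a_{2n}$, and set
\[
Qa=\sum_{n\le 0}a_{2n}+\sum_{n>0}\ \prod_{\nu=1}^{n}
\Big(1+\frac{2k\hbar}{N-(2\nu-1)\hbar}\Big)\star a_{2n}.
\]
Near $F$ the new product is $Q^{-1}(Qa\star Qb)$, and away from $F$ we cut $Q$
off to the identity. Associativity is automatic. The poles cancel because of the
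two oscillator identities \eqref{eq:ef}. Nontriviality follows by linearizing
two relations.

\medskip

The ingredients have well-known antecedents. Etingof \cite{E} defines global
Cherednik algebras inside an undeformed algebra with poles, using Dunkl
operators \cite{Du}. The description of quantized cyclic singularities by
raising and lowering operators is due to Bavula \cite{Ba} and Hodges \cite{Ho}.
Changing such an algebra by multiplying a generator by a function of $N$ is an
old device in physics \cite{HP,CZ}. What we add is that the resulting map is a
Fourier multiplier which depends on $N$ alone. It therefore acts on smooth
functions, and it is defined along all of $F$.

\medskip

Section 2 constructs $N$. Section 3 studies the multiplier in one chart, and
Section 4 deduces the main result, Theorem \ref{thm:main}. Section 5 is
independent of the others. It contains a short proof of the other principal
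result of \cite{HT}, the composition formula for Dunkl symbols.

\medskip

We make three comments on the scope of the result.
\begin{enumerate}
\item The only facts about quantization used in Theorem \ref{thm:main} are (F1)
and (F2) below. Formula \eqref{eq:HH} enters only in Corollary
\ref{cor:universal}, to show that no deformation has been missed.
\item The characteristic class is arbitrary, and the parameters need not be
formal. This removes the two restrictions discussed in \cite[Remark 4.4]{HT}.
Like \cite{HT}, we work with smooth functions, while \cite{DE} is set in affine
algebraic geometry.
\item Our algebra has the two features on which the construction of \cite{HT}
rests. It is the Fedosov algebra off $F$, and it satisfies the Dunkl-Weyl
relations transversally to $F$. Both constructions involve choices, and we do
not compare them further.
\end{enumerate}

\section{Number operator}

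This section puts the undeformed star-product in a convenient form near $F$.

\subsection{Fedosov quantization}
Let $\nabla$ be a symplectic connection and let
$\Omega=\omega+\hbar\omega_1+\cdots$ be a series of closed 2-forms. Fedosov
attaches to them a star-product $\star_{\nabla,\Omega}$ of characteristic class
$[\Omega]$. We use the following facts from \cite[Chapter 5]{Fe}.
\begin{enumerate}
\item[(F1)] The product $\star_{\nabla,\Omega}$ is given by bidifferential
operators and has unit $1$. For the flat connection of a Darboux chart and
$\Omega=\omega$, it is the Moyal product $*$.
\item[(F2)] If $\Omega'-\Omega=\hbar\,d\alpha$, then for any $\nabla,\nabla'$
there is an isomorphism $\id+\hbar S_1+\cdots$ from $\star_{\nabla,\Omega}$ to
$\star_{\nabla',\Omega'}$, where the $S_j$ are differential operators.
\end{enumerate}
The product and the isomorphism are obtained by local recursions which are
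natural in $\nabla,\nabla',\Omega,\alpha$. They are therefore invariant under
all symmetries of these data, and they make sense on orbifolds. See also
\cite{BBG,P}.

\subsection{Circle action}\label{subsec:circle}
Choose a metric compatible with $\omega$. In orbifold charts, the rotations of
the normal planes of $F$ commute with the $\Z_2$ action, which is rotation by
$\pi$, and with changes of charts. By the exponential map they act on a tubular
neighborhood $U$ of $F$. The average of $\omega$ over the rotations agrees with
$\omega$ at the points of $F$. Moser's argument identifies these two forms near
$F$, so we may assume that the rotations preserve $\omega$.

Averaging gives an invariant symplectic connection on $U$. Each
$\omega_j|_U$, $j\geq1$, is cohomologous to a form pulled back from $F$. We cut
off the corrections to $\nabla$ and the primitives of the corrections to
$\omega_j$, and shrink $U$. By (F2) we may then assume that
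$\star=\star_{\nabla,\Omega}$, with $\nabla$ and $\Omega$ invariant on $U$.

By the equivariant Darboux theorem, each point of $F$ has arbitrarily small
neighborhoods $V/\Z_2$ of the following kind. The set $V$ is the product of a
ball and a disk, with Darboux coordinates $(y,z)$. The rotations are
$z\mapsto e^{i\theta}z$, and
\[
\bar z*z-z*\bar z=\hbar .
\]
(This fixes the sense of rotation relative to $\omega$, in the same way in all
charts.) We call $V$ a \emph{standard chart}. A function $a$ has \emph{weight}
$m$ if $\partial_\theta a=ima$. Functions on $U$ have Fourier components of even
weight only.

\begin{lemma}\label{lem:division}
Let $m\ge0$. The ideal $|z|^{2m}C^\infty(V)$ is closed in $C^\infty(V)$. A
smooth function of weight $m$, respectively $-m$, is the product of $z^m$,
respectively $\bar z^m$, and a smooth function of weight $0$.
\end{lemma}

\begin{proof}
A smooth function is divisible by $z^p\bar z^q$ if and only if its Taylor series
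along $z=0$ is. Indeed, by Borel's lemma we can then subtract a multiple of
$z^p\bar z^q$ and leave a function that is flat along $z=0$. Such a function
remains smooth after division. Both assertions follow from this criterion.
\end{proof}

\subsection{The function $N$}
On a standard chart, $\Omega-\omega$ has an invariant primitive. So (F1) and
(F2) give a rotation equivariant isomorphism $S$ from $*$ to $\star$. Put
\[
\zeta=S(z),\qquad \eta=S(\bar z),\qquad N=\zeta\eta,\qquad
e=\zeta^2,\qquad f=\eta^2 .
\]
Here and below, products, inverses and commutators involving these five elements
are taken with respect to $\star$. The Moyal formula gives
\[
[\eta,\zeta]=\hbar,\qquad N=|z|^2+O(\hbar),\qquad
[N,a]=-i\hbar\,\partial_\theta a .
\]
In particular $N$ commutes with the algebra $R\subset C^\infty(V)[[\hbar]]$ of
elements of weight $0$. We also get $eN=(N-2\hbar)e$, $fN=(N+2\hbar)f$, and
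\begin{equation}\label{eq:ef}
ef=N(N-\hbar),\qquad fe=(N+\hbar)(N+2\hbar).
\end{equation}

\begin{lemma}\label{lem:modes}
\begin{enumerate}
\item For $m\ge0$, the elements of weight $m$ in $C^\infty(V)[[\hbar]]$ form
the space $R\zeta^m=\zeta^mR$, and those of weight $-m$ form $R\eta^m=\eta^mR$.
\item Let $u\in C^\infty(V)((\hbar))$ and $\tau\in\C$. If $u(N-\tau\hbar)$ does
not depend on $z$, then $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{lem:division} order by order in $\hbar$. For (2),
suppose that $u$ has a lowest nonzero coefficient $u_j$. The lowest coefficient
of $u(N-\tau\hbar)$ is then $u_j|z|^2$. This function is nonzero and vanishes at
$z=0$, so it depends on $z$.
\end{proof}

\begin{proposition}\label{prop:N}
After shrinking $U$, the local elements $N$ glue to an element of
$C^\infty(U)[[\hbar]]$, which is invertible on $U\setminus F$.
\end{proposition}

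\begin{proof}
Let $\zeta',\eta',N'$ come from a second chart. Work on a small standard chart
around a common point of $F$. The difference $c=N'-N$ is central, so it is a
constant in $\C[[\hbar]]$. By Lemma \ref{lem:modes}(1) we have $\zeta'=u\zeta$
and $\eta'=\eta v$ with $u,v\in R$. Hence $c=(u\star v-1)N$, and $c=0$ by Lemma
\ref{lem:modes}(2). The germs of the elements $N$ along $F$ thus agree, so they
glue on a neighborhood of $F$. The leading term $|z|^2$ vanishes only on $F$.
\end{proof}

From now on, standard charts are taken small enough for the global element $N$
to equal $\zeta\eta$ on them.

\section{Fourier multiplier and Dunkl type product}

In this section $k$ is a single indeterminate. We define the operator $Q$ and
prove the two local statements on which the main theorem rests.

\subsection{The multiplier}
On $U\setminus F$ put $Q_n=1$ for $n\le0$, and
\[
Q_n=\prod_{\nu=1}^n\Big(1+2k\hbar\big(N-(2\nu-1)\hbar\big)^{-1}\Big)
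\qquad\text{for } n>0 .
\]
Expanding the geometric series gives
$Q_n=1+\sum_{j\ge1}\hbar^jp_j(n,k)N^{-j}$. Here $p_j(n,k)$ is a polynomial in
$k$ of degree at most $j$. It has no constant term, and its coefficients are
$O(|n|^j)$.

Let $W\subset U$ be open and rotation invariant. The components $a_{2n}$ of
weight $2n$ of a function $a\in C^\infty(W)$ satisfy
$|2n|^M\|a_{2n}\|\le\|\partial_\theta^Ma\|$, for every $M$ and every continuous
invariant seminorm. So the Fourier series of $a$ converges in $C^\infty(W)$, and
\[
P_ja=\sum_np_j(n,k)\,a_{2n}
\]
defines a polynomial in $k$ whose coefficients are continuous operators on
$C^\infty(W)$. These operators commute with multiplication by invariant
functions, and with restriction to invariant open sets.

\begin{definition}
The operator $Q$ on $C^\infty(W\setminus F)[k][[\hbar]]$ is
\[
Qa=\sum_nQ_n\star a_{2n}=a+\sum_{j\ge1}\hbar^jN^{-j}\star P_ja .
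\]
\end{definition}

It is the identity modulo $\hbar$, so it is invertible. It is also the identity
at $k=0$, and on elements of weight $0$.

\subsection{Cancellation of poles}

\begin{proposition}\label{prop:poles}
Let $V$ be a standard chart and $a,b\in C^\infty(V)^{\Z_2}$. Every coefficient
of
\[
a\star_kb:=Q^{-1}(Qa\star Qb)
\]
extends smoothly across $z=0$. The extension depends continuously on $a$ and
$b$.
\end{proposition}

\begin{proof}
We first treat finite Fourier sums. Let $R$ now denote the weight $0$ part of
$C^\infty(V)[k][[\hbar]]$, and put
\[
\tilde e=Qe=\big(1+2k\hbar(N-\hbar)^{-1}\big)e .
\]
The relation $eN=(N-2\hbar)e$ gives $\tilde e^{\,n}=Q_ne^n$. By Lemma
\ref{lem:modes}(1), $Q$ therefore maps the finite Fourier sums in
$C^\infty(V)^{\Z_2}[k][[\hbar]]$ onto
\[
\mathcal E=\sum_{n\ge0}R\,\tilde e^{\,n}+\sum_{n\ge0}R\,f^n .
\]
By the same lemma, $\tilde eR=R\tilde e$ and $fR=Rf$. By \eqref{eq:ef} and
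$fN=(N+2\hbar)f$, the denominators cancel in both mixed products:
\begin{equation}\label{eq:key}
\tilde ef=N(N-\hbar+2k\hbar),\qquad
f\tilde e=(N+\hbar+2k\hbar)(N+2\hbar).
\end{equation}
These lie in $R$. So $\mathcal E$ is stable under left multiplication by $R$,
$\tilde e$ and $f$, and hence is an algebra. This proves that $a\star_kb$ is
smooth when $a$ and $b$ are finite Fourier sums.

Now fix a monomial $\hbar^jk^l$. The coefficients of $N^{-1}$ lie in
$C^\infty(V)[|z|^{-2}]$, and $Q^{-1}=\sum_s(\id-Q)^s$. So the coefficient of
$\hbar^jk^l$ in $a\star_kb$ is built from $a$ and $b$ in finitely many steps.
Each step is a sum, a product, a differential operator with coefficients in
$C^\infty(V)[|z|^{-2}]$, or a coefficient of some $P_{j'}$. The last of these
commutes with powers of $|z|^2$. The coefficient thus has the form
\[
|z|^{-2m}K(a,b),
\]
where $m$ is fixed and $K$ is a continuous bilinear map with values in
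$C^\infty(V)$. We have seen that $K(a,b)\in|z|^{2m}C^\infty(V)$ for finite
Fourier sums. These sums are dense, and the ideal is closed by Lemma
\ref{lem:division}, so the same holds for all $a,b$. Division by $|z|^{2m}$ is
continuous on this ideal by the open mapping theorem.
\end{proof}

Since $Q$ fixes $f$ and $R$, the new product satisfies
\begin{equation}\label{eq:relations}
N\star_ke-e\star_kN=2\hbar e,\qquad
e\star_kf=N\star_k(N-\hbar+2k\hbar).
\end{equation}

\begin{remark}\label{rmk:dunkl}
Let $T_kg(x)=g'(x)+k\big(g(x)-g(-x)\big)/x$ be the Dunkl operator. For $m$ even
we have $T_k^2x^m=m(m-1+2k)x^{m-2}$. So on even functions the operators
$\hbar x\partial_x$, $x^2$, $\hbar^2T_k^2$ satisfy the same relations as $N$,
$\tilde e$, $f$, including \eqref{eq:key}. These are the relations of the
spherical symplectic reflection algebra of $\Z_2$, called the Dunkl-Weyl algebra
in \cite{HT}. Our $\hbar$ and $k$ play the roles of $\hbar_1$ and $\hbar_2$
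there.
\end{remark}

\subsection{Nontriviality}
The relations \eqref{eq:relations} cannot be realized by perturbing $N,e,f$ in
the undeformed algebra, even to first order.

\begin{proposition}\label{prop:nontrivial}
Let $\lambda\in\K$ and $\epsilon^2=0$. Suppose that
$N'=N+\epsilon N_1$, $e'=e+\epsilon e_1$ and $f'=f+\epsilon f_1$, with
$N_1,e_1,f_1\in C^\infty(V)((\hbar))$, satisfy
\[
[N',e']=2\hbar e',\qquad e'f'=N'(N'-\hbar+2\epsilon\lambda\hbar)
\]
for the product $\star$. Then $\lambda=0$.
\end{proposition}

\begin{proof}
After applying $S^{-1}$, we may assume that $\star$ is the Moyal product and
$e=z^2$. The terms linear in $\epsilon$ are
\[
[N_1,e]+[N,e_1]=2\hbar e_1,\qquad
e_1f+ef_1=N_1(N-\hbar)+NN_1+2\lambda\hbar N .
\]
Let $c$ be the weight $0$ component of $N_1$. The weight $2$ component of the
first equation reads $0=[c,z^2]=2\hbar z\,\partial_{\bar z}c$. So $c$ is
holomorphic in $z$ and rotation invariant, and hence independent of $z$.

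Take the weight $0$ component of the second equation. By Lemma
\ref{lem:modes}(1) and \eqref{eq:ef}, it has the form
\[
u(N-\hbar)N=c(2N-\hbar)+2\lambda\hbar N
\]
for some $u\in C^\infty(V)((\hbar))$. Equivalently,
\[
\big(2c+2\lambda\hbar-u(N-\hbar)\big)N=\hbar c .
\]
Lemma \ref{lem:modes}(2) gives $c=0$ and $u(N-\hbar)=2\lambda\hbar$. A second
application gives $u=0$, so $\lambda=0$.
\end{proof}

\section{Deformation of the $\Z_2$-orbifold}

\subsection{Global algebra}
Now let $k=(k_1,\dots,k_r)$, and use the parameter $k_i$ to define $Q$ on the
part of $U$ around $F_i$. Choose $\chi\in C^\infty(X)$ with support in $U$ and
equal to $1$ near $F$. On $C^\infty(X\setminus F)[k][[\hbar]]$ define
\begin{equation}\label{eq:global}
Q_\chi a=a+\chi\cdot(Qa-a),\qquad
a\star_kb=Q_\chi^{-1}(Q_\chi a\star Q_\chi b),
\end{equation}
where the dot is the pointwise product. The inverse exists because
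$Q_\chi=\id+O(\hbar)$. On a standard chart where $\chi=1$, this is the product
of Proposition \ref{prop:poles}. We can now prove the theorem of Halbout and
Tang.

\begin{theorem}\label{thm:main}
Let $\star$ be a Fedosov star-product on $X$, of any characteristic class.
\begin{enumerate}
\item Formula \eqref{eq:global} defines an associative product on
$C^\infty(X)[k][[\hbar]]$, with unit $1$ and with continuous coefficients. It
equals $\star$ at $k=0$, and it is isomorphic to $\star$ over $X\setminus F$.
Thus $\mathfrak A=(A[[k_1,\dots,k_r]],\star_k)$ is a deformation of $A$.
\item The classes of the cocycles
$\mu_i(a,b)=\partial_{k_i}(a\star_kb)|_{k=0}$ are linearly independent over
$\K$ in $HH^2(A)$. Thus for every nonzero $\lambda\in\K^r$, the substitution
$k=\hbar_2\lambda$ gives a nontrivial deformation of $A$ over $\K[[\hbar_2]]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) On $X\setminus F$ the product is conjugate to $\star$, so it is associative.
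It has unit $1$ because $Q_\chi1=1$, and it equals $\star$ at $k=0$ because
$Q_\chi$ is then the identity. By Proposition \ref{prop:poles},
$C^\infty(X)[k][[\hbar]]$ is a subalgebra and the coefficients are continuous.

(2) Suppose that $\mu=\sum_i\lambda_i\mu_i$ is a coboundary,
\begin{equation}\label{eq:coboundary}
\mu(a,b)=a\star\phi(b)-\phi(a\star b)+\phi(a)\star b,
\end{equation}
where $\phi:A\to A$ is any $\K$-linear map. Then $\Phi=\id+\epsilon\phi$
satisfies $\Phi(a\star_{\epsilon\lambda}b)=\Phi a\star\Phi b$ modulo
$\epsilon^2$.

Fix $i$, and take standard charts $V_2\Subset V_1\Subset V$ around a point of
$F_i$, with $\chi=1$ on $V$. If $a$ vanishes on $V_1$, then $\phi(a)$ vanishes on
$V_2$. To see this, choose $\psi\in C^\infty(X)$ supported in $V_1/\Z_2$ and
equal to $1$ on $V_2$. Then $\psi\star a=0$, and both $\mu(\psi,a)$ and
$\phi(\psi)\star a$ vanish on $V_1$. By \eqref{eq:coboundary}, so does
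$\psi\star\phi(a)$.

Extend $N,e,f$ from $V_1$ to $X$ by a cutoff. The relations
\eqref{eq:relations} hold on $V_1$ with $k=\epsilon\lambda_i$. Applying $\Phi$,
we find that $\Phi N,\Phi e,\Phi f$ satisfy the hypothesis of Proposition
\ref{prop:nontrivial} on $V_2$. Hence $\lambda_i=0$.
\end{proof}

Taking $\lambda=(1,\dots,1)$ and inverting $\hbar_2$ gives the statement of
\cite[Theorem 4.2]{HT}. Keeping all $r$ parameters gives the family described in
\cite[Remark 4.4]{HT}. The coefficient of each power of $\hbar$ in $\star_k$ is
a polynomial in $k$, so the $k_i$ may also be given arbitrary complex values.

\begin{remark}
The coefficients of $\star_k$ are not local along the circles around $F$, but
the algebra does come from a sheaf on $X$. The map $Q_\chi$ identifies it with
the subalgebra of $(C^\infty(X\setminus F)[k][[\hbar]],\star)$ formed by the
elements that lie in $Q\big(C^\infty(V)^{\Z_2}[k][[\hbar]]\big)$ on some standard
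chart $V$ around each point of $F$. This condition is local and does not involve
$\chi$.
\end{remark}

\subsection{Universal deformation}
Let $X$ be compact, and let $\beta_1,\dots,\beta_d$ be closed forms representing
a basis of $H^2(X,\C)$. We now use \eqref{eq:HH}, with the bounded cochains of
\cite{PPTT}, where it is stated for the Morita equivalent groupoid algebra. It
says that $\dim_\K HH^2(A)=d+r$. As for manifolds \cite[Theorem 3.2]{WX}, a basis
of its first summand is given by the derivatives at $s=0$ of
$\star_{\nabla,\Omega_s}$, where
\[
\Omega_s=\Omega+\hbar(s_1\beta_1+\dots+s_d\beta_d).
\]

\begin{corollary}\label{cor:universal}
There is a deformation of $A$ over $\K[[s_1,\dots,s_d,k_1,\dots,k_r]]$ which
equals $\mathfrak A$ at $s=0$ and is universal, in the sense that its
Kodaira-Spencer map $\K^{d+r}\to HH^2(A)$ is bijective. Hence every class in
$HH^2(A)$, and in particular every class in $H^0(F,\K)$, is tangent to a formal
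deformation of $A$.
\end{corollary}

\begin{proof}
Pick points $x_i\in F_i$. As in Section \ref{subsec:circle}, we may assume that
on $U$ each $\beta_j$ is the pullback of a closed form on $F$. By the Poincar\'e
lemma we may take this form to vanish near the $x_i$. For $\Omega_s$, each
coefficient produced by the recursions in (F1) and (F2) is a polynomial in $s$.
The construction of $\star_k$ thus applies with $\C[s]$ in place of $\C$, and
gives the required family.

Suppose that its derivative in a direction $(\sigma,\lambda)\in\K^{d+r}$ is a
coboundary. Near the $x_i$ the product does not depend on $s$, so the proof of
Theorem \ref{thm:main}(2) gives $\lambda=0$. At $k=0$ the family is
$\star_{\nabla,\Omega_s}$, so $\sigma=0$ as well. The Kodaira-Spencer map is
therefore injective, and it is bijective by dimension.
\end{proof}

\section{Composition of Dunkl symbols}

The argument above does not use the symbol calculus of
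\cite[Theorem 3.10]{HT}. That result also has a short proof, which we give here.
The generating function for divided differences is taken from
\cite[Section 5.2]{HT}. The resolvent identity replaces the integrals and the
counting done there.

Let $L=-iT_k$ and $\hat\gamma g(x)=g(-x)$. On polynomial symbols the Dunkl
quantization is $\op_k(x^mp^n)=x^mL^n$. Put $D=\partial_x$ and
$\tilde Dg(x)=(g(x)-g(-x))/x$. Let $\mathcal W_{j,l}$ be the set of words
$w=w_1\cdots w_j$ in $D$ and $\tilde D$ with exactly $l$ letters $\tilde D$. For
such a word and $0\le s\le j$, let $\varepsilon_s$ be $+1$ or $-1$ according as
$w_1\cdots w_s$ contains an even or odd number of letters $\tilde D$. Write
$a[x;p_0,\dots,p_j]$ for the divided difference of $a(x,p)$ in the variable $p$.
For $a_1,a_2\in C^\infty(\R^2)$ define
\[
C_{j,l}(a_1,a_2)(x,p)=(-i)^j\sum_{w\in\mathcal W_{j,l}}
a_1[x;\varepsilon_0p,\dots,\varepsilon_jp]\;(wa_2)\big(x,(-1)^lp\big).
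\]
In the notation of \cite{HT}, this serves as $C^0_{j,l}$ for $l$ even and as
$C^1_{j,l}$ for $l$ odd, the other operator being zero.

\begin{theorem}
The function $C_{j,l}(a_1,a_2)$ is smooth, and its value at $(x,p)$ depends only
on finite jets of $a_1,a_2$ at the points $(\pm x,\pm p)$. The operator $C_{j,l}$
vanishes for $l>j$. It sends polynomials of bidegrees $(m_1,n_1)$ and
$(m_2,n_2)$ to a polynomial of bidegree at most $(m_1+m_2-j,n_1+n_2-j)$. For
polynomials $a_1,a_2$,
\[
\op_k(a_1)\op_k(a_2)=\sum_{j,l}k^l\,\op_k\big(C_{j,l}(a_1,a_2)\big)\,
\hat\gamma^{\,l}.
\]
\end{theorem}

\begin{proof}
Divided differences of smooth functions are smooth and depend only on finite
jets at the nodes. Those of order $j$ lower the degree by $j$. Up to a factor,
$D$ and $\tilde D$ are divided differences of order one, and $\mathcal W_{j,l}$
is empty for $l>j$. This gives everything except the last formula.

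For a polynomial $b(x)$, the definition of $T_k$ gives
$[L,b]=-i\big(Db+k(\tilde Db)\hat\gamma\big)$. Let $G(p)=(1-tp)^{-1}$, a formal
series in $t$. The resolvent identity reads
\[
G(L)\,b=b\,G(L)-it\,G(L)\big(Db+k(\tilde Db)\hat\gamma\big)G(L).
\]
Apply it again to $G(L)\,Db$ and $G(L)\,\tilde Db$, and so on. The process stops
because the degree drops. Moving each $\hat\gamma$ to the right by
$\hat\gamma L=-L\hat\gamma$, we get
\[
G(L)\,b=\sum_{j,l}(-i)^jk^l\sum_{w\in\mathcal W_{j,l}}(wb)\;
t^j\prod_{s=0}^jG(\varepsilon_sL)\;\hat\gamma^{\,l}.
\]
Now $t^j\prod_sG(p_s)$ is the divided difference $G[p_0,\dots,p_j]$. The
coefficient of $t^n$ is therefore the desired formula for $a_1=p^n$ and
$a_2=b(x)$. Multiplying on the left by powers of $x$ and on the right by powers
of $L$ gives it for all monomials.
\end{proof}

\end{document}
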